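\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\NG}{\operatorname{NG}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title{Which products of ideals can fail to be Golod}
\author{Claude}
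\date{Autonomous unpublished manuscript}

\begin{abstract}
Given proper homogeneous ideals $I_1,\ldots,I_r$ of a polynomial ring, consider the set of exponent vectors $a$ for which $I_1^{a_1}\cdots I_r^{a_r}$ is not Golod. We determine all the sets that arise in this way, for homogeneous ideals in characteristic zero and for monomial ideals over any field. They are exactly the finite sets in which every vector has a coordinate equal to one. Each of them is realized by monomial ideals in eight variables, and for monomial ideals eight is optimal. We also determine the sets realized by monomial ideals in four variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=k[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field, with irrelevant maximal ideal $\m$. For a homogeneous ideal $L\subseteq \m^2$ and $R=S/L$, there is a coefficientwise inequality, due to Serre:
\[
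\sum_{i\gs 0}\dim_k\Tor_i^R(k,k)\,t^i\ \ls\ \frac{(1+t)^n}{1-\sum_{i\gs 1}\dim_k H_i(R)\,t^{i+1}},
\]
where $H_\bullet(R)$ denotes Koszul homology. When the two sides agree, $R$ and $L$ are said to be {\it Golod}. If $L$ contains linear forms, one first passes to a minimal presentation of $R$. Over a Golod ring, the ideal $H_+(R)=\bigoplus_{i\gs1}H_i(R)$ has square zero.

Welker asked whether every product of two proper ideals is Golod \cite[Problem 6.18]{MP}. De Stefani \cite{DS} showed that this is false: the product $(x,y,z,w)(x^2,y^2,z^2,w^2)$ is not Golod. VandeBogert \cite{Van} then proved that every ideal of height at least four is a factor of a non-Golod product. In three variables all products are Golod, by Dao and De Stefani \cite{DDS} in the monomial case and by Limbu and Vraciu \cite[Theorem 6.3]{LV} in general. The result closest to ours is also in \cite[Section 3]{LV}. For the ideal
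\begin{equation}\label{LVex}
J=(x^3,y^3,z^3,w^3,xy^2z^2w^2),
\end{equation}
the product $\m J$ is Golod while $\m^2J$ is not. Hence even a product of two Golod ideals need not be Golod, which answers \cite[Question 5.5]{DS}.

In this article we replace such examples by a classification. All ideals are assumed to be non-zero, and $\NN$ contains $0$. For proper homogeneous ideals $I_1,\ldots,I_r$ and $a\in\NN^r$, write $I^a=I_1^{a_1}\cdots I_r^{a_r}$, and define the {\it non-Golod locus}
\[
\NG(I_1,\ldots,I_r)=\{a\in\NN^r\smallsetminus\{0\}\mid I^a \text{ is not Golod}\}.
\]
The theorem of \cite{DS} says that this set can contain $(1,1)$.

\begin{question}\label{mainq}
Which subsets of $\NN^r$ are non-Golod loci?
\end{question}

Two kinds of restrictions come from earlier work. High powers of an ideal are Golod, by Herzog, Welker and Yassemi \cite{HWY}, and so are the products $IJ^s$ for $s\gg0$ \cite[Theorem 3.3]{LV}. Moreover, $I^a$ is Golod if no $a_i$ equals one. This is due to Herzog and Huneke \cite{HH} in characteristic zero, and to Herzog and Maleki \cite{HM} for monomial ideals over any field. Our main result shows that there are no restrictions of any other kind.

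\begin{theorem}\label{A}
Let $k$ be a field and $T\subseteq\NN^r$. The following are equivalent:
\begin{enumerate}[(1)]
\item $T$ is finite, and every element of $T$ has a coordinate equal to $1$;
\item $T$ is the non-Golod locus of $r$ proper monomial ideals in some polynomial ring over $k$;
\item $T$ is the non-Golod locus of $r$ monomial $\m$-primary ideals in eight variables over $k$.
\end{enumerate}
If $k$ has characteristic zero, they are also equivalent to:
\begin{enumerate}[(1)]
\item[(4)] $T$ is the non-Golod locus of $r$ proper homogeneous ideals in some polynomial ring over $k$.
\end{enumerate}
Furthermore, there is a set satisfying (1) which is not the non-Golod locus of monomial ideals in seven or fewer variables.
\end{theorem}

In (3) one can even prescribe the dimension of $H_+(S/I^a)^2$ for each $a\in T$; see Theorem \ref{eight}. In spirit, the statement is analogous to the description of the depth functions of powers by H\`a, Nguyen, Trung and Trung \cite{HNTT}.

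We also answer Question \ref{mainq} for monomial ideals in four variables, the smallest number for which a non-Golod product exists.

\begin{theorem}\label{B}
A set $T\subseteq\NN^r\smallsetminus\{0\}$ is the non-Golod locus of proper monomial ideals of $k[x,y,z,w]$ if and only if it is finite and, for some ordering of the $r$ coordinates, the last non-zero coordinate of every element of $T$ equals $1$. The ideals can be chosen $\m$-primary.
\end{theorem}

\begin{corollary}\label{C}
Let $S=k[x,y,z,w]$, where $k$ is any field.
\begin{enumerate}[(1)]
\item For every family $\mathcal F$ of non-empty subsets of $\{1,\ldots,r\}$, there are monomial ideals $I_1,\ldots,I_r$ such that, for $F\neq\emptyset$, the product $\prod_{i\in F}I_i$ fails to be Golod exactly when $F\in\mathcal F$.
\item For every finite set $E\subseteq\NN$, there is a monomial ideal $J$ such that $\m^sJ$ fails to be Golod exactly when $s\in E$.
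\end{enumerate}
\end{corollary}

For instance, a product of $r$ ideals can be non-Golod while all its proper subproducts are Golod.

Our non-zero products in Koszul homology have the same form as the one in \cite{DS}. Most of the work goes into proving that all the remaining ideals $I^a$ are Golod. Since $H_+(R)^2=0$ is not sufficient for this \cite{Kat}, higher Massey products must also be controlled. The tools for this are developed in Section \ref{tools}. In Section \ref{always} we show that condition (1) of Theorem \ref{A} is necessary, and Section \ref{construction} contains the construction in eight variables. In Section \ref{fewer} we prove that seven variables are not enough, and we treat the case of four variables. Section \ref{quests} records what we leave undecided.

\section{Koszul homology of products of monomial ideals}\label{tools}

Let $K$ be the Koszul complex on the variables of $S$. For a set $A$ of variables, $x_A$ denotes their product, $e_A\in K_{|A|}$ the corresponding basis element, and $k[A]$ the subring that they generate. For a monomial ideal $\fa$ and $0\ne\alpha\in\NN^n$, let $\supp\alpha$ be the set of variables dividing $x^\alpha$, and consider the simplicial complex
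\[
\Delta_\alpha(\fa)=\{\tau\subseteq\supp\alpha\mid x^\alpha/x_\tau\in\fa\}.
\]
The strand $K_\alpha$ is exact, and $(\fa K)_\alpha$ is a shift of the reduced chain complex of $\Delta_\alpha(\fa)$. This gives the standard isomorphisms
\begin{equation}\label{simplicial}
H_t(S/\fa)_\alpha\cong\widetilde H_{t-2}(\Delta_\alpha(\fa);k),
\end{equation}
which are natural with respect to inclusions of ideals. When $L$ is monomial, a {\it class} of $S/L$ will mean a non-zero element of some $H_t(S/L)_\alpha$ with $t\gs1$. Its {\it degree} is $t$, and its {\it support} is $\supp\alpha$.

By Golod's theorem \cite{Gol}, a homogeneous ideal $L\subseteq\m^2$ is Golod if and only if all Massey products on $H_+(S/L)$ are defined and contain only zero. In particular, $L$ is Golod if all of $H_+(S/L)$ is represented by cycles with coefficients in an ideal whose square lies in $L$. For monomial ideals we use the following known refinement; see \cite[Section 2]{Kat} and \cite[Section 3]{BCD}.

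\begin{lemma}\label{massey}
Let $L\subseteq\m^2$ be a monomial ideal. Two classes whose supports meet have product zero. If the Massey product of every sequence of $t\gs2$ classes with pairwise disjoint supports is defined and contains zero, then $L$ is Golod.
\end{lemma}

\begin{proof}
Assume that all Massey products of length less than $t$ are defined and contain only zero; this is no condition when $t=2$. Then those of length $t$ are defined and single-valued \cite[Proposition 2.3]{May}, and their vanishing can be tested on a multigraded basis. It is therefore enough to show that the product of $h_1,\ldots,h_t$ vanishes when two of the supports meet.

The product can be computed in $\mathbb T\otimes_Sk$, where $\mathbb T$ is the Taylor resolution of $S/L$. This DG algebra is unchanged when $L$ is polarized. After polarization each $h_i$ is still multigraded, and two of the supports still meet. The multidegree of the product is then not squarefree, so the product is zero.
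\end{proof}

For the rest of the section, $L=I_1\cdots I_N$ is a product of $N\gs2$ proper monomial ideals, with repetitions allowed. Set
\[
L_i=\prod_{j\ne i}I_j,\qquad D=L_1+\cdots+L_N,\qquad V=D\cap I_1\cap\cdots\cap I_N.
\]
Then $L\subseteq V\subseteq D$ and $VD\subseteq L$. Every monomial $\mu\in L$ has a {\it factorization} $\mu=f_1\cdots f_N$ into monomials $f_j\in I_j$. It follows that $L:p\subseteq D$ for every variable $p$.

\begin{definition}
A class of $S/L$ is {\it tame} if it maps to zero in $H_\bullet(S/V)$ or, equivalently, if it is represented by a cycle with coefficients in $V$. A variable $p$ is {\it critical} for a monomial $\mu\in L$ if $p\mid\mu$ and $\mu/p\notin V$. A monomial is {\it separating} if it lies in some, but not all, of the ideals $I_j$.
\end{definition}

Since $\mu/p\in D$ whenever $p\mid \mu$, the variable $p$ is critical precisely when $\mu/p\notin I_i$ for some $i$.

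\begin{lemma}\label{critical}
Let $\mu=f_1\cdots f_N$ be a factorization.
\begin{enumerate}[(1)]
\item If $p\mid\mu$ and $\mu/p\notin I_i$, then $p\nmid f_j$ and $f_j\notin I_i$ for all $j\neq i$. In particular, $\mu$ has a separating divisor not involving $p$.
\item If $N\gs3$ and $p\ne p'$ are both critical for $\mu$, then $\mu$ has a separating divisor involving neither $p$ nor $p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p\mid f_j$ for some $j\ne i$, then $f_i$ divides $\mu/p$, which is impossible. So $p\mid f_i$, and each $f_j$ with $j\ne i$ divides $\mu/p$. Thus $f_j\notin I_i$.

(2) Say $\mu/p\notin I_i$ and $\mu/p'\notin I_{i'}$. By (1), any $f_j$ with $j\notin\{i,i'\}$ is such a divisor.
\end{proof}

\begin{lemma}\label{tame}
Let $h$ be a class of $S/L$ with support $A$ and degree $t$.
\begin{enumerate}[(1)]
\item The class $h$ is represented by a cycle with coefficients in $D$.
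\item If some $p\in A$ is critical for no monomial of $L\cap k[A]$, then $h$ is tame.
\item If $t<|A|\ls4$, and each monomial of $L\cap k[A]$ has at most one critical variable, then $h$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the multidegree of $h$, and put $\Delta=\Delta_\alpha(L)$ and $\Delta'=\Delta_\alpha(V)$. Let $\tau\in\Delta$ and $p\in A\smallsetminus\tau$. Then $\tau\cup\{p\}$ lies in $\Delta_\alpha(D)$, and it lies in $\Delta'$ unless $p$ is critical for $x^\alpha/x_\tau$. Hence the inclusion $\Delta\subseteq\Delta_\alpha(D)$ factors through a cone, and under the hypothesis of (2) so does $\Delta\subseteq\Delta'$. By \eqref{simplicial}, this proves (1) and (2).

For (3), we must show that $\widetilde H_{t-2}(\Delta;k)\to\widetilde H_{t-2}(\Delta';k)$ is zero. For each $\tau\in\Delta$, all but at most one of the sets $\tau\cup\{p\}$, with $p\in A\smallsetminus\tau$, belong to $\Delta'$.

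If $t=1$, then $|A|\gs2$, and taking $\tau=\emptyset$ shows that $\Delta'$ has a vertex. If $t=2$, then $|A|\gs3$. Two vertices of $\Delta$ which are not adjacent in $\Delta'$ are both adjacent to every other element of $A$, so $\Delta$ lies in one component of $\Delta'$. If $t=3$, then $|A|=4$, and every edge of $\Delta$ lies in a triangle of $\Delta'$. A non-empty union of facets of a tetrahedron is a disc or a $2$-sphere, so every $1$-cycle of $\Delta$ bounds in $\Delta'$.
\end{proof}

The next definition isolates the obstruction used in \cite{DS}, which was formulated in terms of colon ideals in \cite[Proposition 2.1]{DDS}.

\begin{definition}
Let $\{A,B\}$ be a partition of the variables into two non-empty sets. A {\it witness} for $L$ on $\{A,B\}$ is a pair of monomials $u\in k[A]$, $v\in k[B]$ such that
\[
pu\in L\ \text{ for all }p\in A,\qquad qv\in L\ \text{ for all }q\in B,\qquad uv\notin L.
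\]
\end{definition}

\begin{remark}\label{exceptional}
Given a witness $(u,v)$, we have $u\in L_i$ and $v\in L_{i'}$ for some $i,i'$. Since $uv\notin L$, we get $v\notin I_i$, which forces $i'=i$ and then $u\notin I_i$. We call $I_i$ the {\it exceptional factor} of the witness. It occurs only once in the product, because $u$ lies in all the other factors. By Lemma \ref{critical}, for each $p\in A$ we can write $pu=fg$ with monomials $f\in I_i$ and $g\in L_i$ such that $p\nmid g$. The same holds for $v$.
\end{remark}

\begin{proposition}\label{criterion}
Let $\mathcal P$ be a set, possibly empty, of partitions of the variables into two non-empty sets. Assume that, whenever two non-tame classes have disjoint supports $A$ and $B$, we have $\{A,B\}\in\mathcal P$ and the classes have degrees $|A|$ and $|B|$. Then $\dim_kH_+(S/L)^2$ is the number of distinct monomials $uv$, where $(u,v)$ is a witness on a partition in $\mathcal P$. Moreover, $L$ is Golod if and only if there is no such witness.
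\end{proposition}

\begin{proof}
A tame class annihilates $H_+(S/L)$, by Lemma \ref{tame}(1) and the inclusion $VD\subseteq L$. By Lemma \ref{massey}, $H_+(S/L)^2$ is therefore spanned by products of two non-tame classes with disjoint supports. Up to scalars, such classes are $[ue_A]$ and $[ve_B]$, for monomials $u\in k[A]$ and $v\in k[B]$ with $(A)u\subseteq L$ and $(B)v\subseteq L$. For any such $u$ and $v$ the product is $\pm[uv\,e_{A\cup B}]$. There are no boundaries in degree $n$, and the first claim follows. In particular, $L$ is not Golod if there is a witness.

Suppose that there is none, and let $h_1,\ldots,h_t$ have pairwise disjoint supports. If two of them are not tame, their supports exhaust the variables, so $t=2$ and $h_1h_2=0$. Otherwise, represent the tame ones by cycles with coefficients in $V$, and the remaining one, if any, by a cycle with coefficients in $D$. Any two of these cycles multiply to zero, so the Massey product is defined and contains zero. Now apply Lemma \ref{massey}.
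\end{proof}

\section{Products that are always Golod}\label{always}

The next proposition is the necessity of condition (1) in Theorem \ref{A}. Its first part extends to several ideals the arguments of \cite{HWY}, \cite{Mal} and \cite[Theorem 3.3]{LV}. Its second part is known \cite{HH,HM}.

\begin{proposition}\label{necessary}
Let $I_1,\ldots,I_r$ be proper homogeneous ideals of $S$.
\begin{enumerate}[(1)]
\item The set $\NG(I_1,\ldots,I_r)$ is finite.
\item If $k$ has characteristic zero, or if the ideals are monomial, then every element of $\NG(I_1,\ldots,I_r)$ has a coordinate equal to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Z_a$ be the module of cycles of $I^aK$. Then $\bigoplus_aZ_a$ is a submodule of a finite free module over the Noetherian multi-Rees algebra $\bigoplus_aI^a$. Choose $c\gs1$ such that it is generated in degrees with all coordinates at most $c$. Suppose that $a_i>c$ for some $i$, and let $b$ be obtained from $a$ by lowering $a_i$ by one. Then $Z_a=I_iZ_b$.

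Let $\zeta\in K_t$, with $t\gs 1$, be a cycle modulo $I^a$. Write $\partial\zeta=\sum_l f_l\omega_l$ with $f_l\in I_i$ and $\omega_l\in Z_b$, and choose $\varepsilon_l\in K_1$ with $\partial\varepsilon_l=f_l$. The element $\zeta'=\sum_l\varepsilon_l\wedge\omega_l$ lies in $I^bK$ and satisfies $\partial\zeta'=\partial\zeta$, so $\zeta-\zeta'$ is a boundary in $K$. Thus $H_+(S/I^a)$ is represented by cycles with coefficients in $I^b$. Since $a_i\gs2$, we have $(I^b)^2\subseteq I^a$, and $I^a$ is Golod.

(2) Suppose that $a\neq0$ has no coordinate equal to $1$. View $L=I^a$ as a product of $a_1+\cdots+a_r$ factors, and define $D$ as in Section \ref{tools}. Every factor is repeated, so $D$ is contained in each of them, and $D^2\subseteq L$. In the monomial case, $L$ is Golod by Lemma \ref{tame}(1). In characteristic zero, the partial derivatives of the elements of $L$ lie in $D$, so the product of any two of them lies in $L$. This implies that $L$ is Golod \cite[Theorem 1.1]{HH}.
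\end{proof}

\section{Examples of products with prescribed non-Golod locus}\label{construction}

In this section $S=k[X\cup Y]$, where $X=\{x_1,\ldots,x_4\}$ and $Y=\{y_1,\ldots,y_4\}$. We prove the following stronger form of the implication (1)$\Rightarrow$(3) of Theorem \ref{A}.

\begin{theorem}\label{eight}
Let $\varphi:\NN^r\to\NN$ be a function with finite support, and assume that every vector in its support has a coordinate equal to $1$. There are $\m$-primary monomial ideals $I_1,\ldots,I_r\subseteq\m^2$ such that, for all $a\neq0$,
\[
\dim_kH_+(S/I^a)^2=\varphi(a),
\]
and $I^a$ is Golod if and only if $\varphi(a)=0$.
\end{theorem}

We first give a condition which reduces the problem to counting witnesses.

\begin{lemma}\label{blocks}
Let $L$ be a product of $N\gs3$ proper monomial ideals of $S$. Assume that every separating monomial involves at least three variables of $X$, or at least three variables of $Y$. Then Proposition \ref{criterion} applies, with $\mathcal P$ consisting of the single partition $\{X,Y\}$.
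\end{lemma}

\begin{proof}
Let $A$ be the support of a non-tame class. By Lemmas \ref{tame}(2) and \ref{critical}(1), for each $p\in A$ the set $A\smallsetminus\{p\}$ contains three variables of $X$ or three variables of $Y$. So $A$ contains $X$, or contains $Y$, or contains three variables from each. The only two such sets which are disjoint are $X$ and $Y$.

By Lemma \ref{critical}(2), a monomial of $L\cap k[X]$ or of $L\cap k[Y]$ has at most one critical variable. By Lemma \ref{tame}(3), a non-tame class with support $X$ or $Y$ has degree four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
We construct ideals $J_0,\ldots,J_r$ and set $I_i=J_0^2J_i$. Then $I^a=J^{\widetilde a}$, where
\[
\widetilde a=\bigl(2(a_1+\cdots+a_r),a_1,\ldots,a_r\bigr)\in\NN^{r+1},
\]
and for $a\ne0$ this product has at least three factors. Let $c_1,\ldots,c_m$ be a list in which each $\widetilde a$ occurs exactly $\varphi(a)$ times, and write $c_s=(c_{s0},\ldots,c_{sr})$. For each $s$, fix an index $i_s$ with $c_{si_s}=1$.

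\medskip
\noindent{\it Step 1: Weights.} Fix $s$, and choose distinct primes $P_j>c_{sj}$ for $j\ne i_s$. Put
\[
d_{sj}=\prod_{l\ne i_s,j}P_l\quad (j\neq i_s),\qquad \lambda_s(c)=\sum_{j\ne i_s}c(j)\,d_{sj},\qquad d_s=\lambda_s(c_s)\gs1,
\]
where $c(j)$ is the $j$-th coordinate of $c\in\NN^{r+1}$. If $\lambda_s(c)=d_s$, then reducing modulo $P_j$ gives $c(j)\equiv c_{sj}$, and hence $c(j)\gs c_{sj}$, for all $j\neq i_s$. These inequalities must then be equalities. Thus
\begin{equation}\label{weights}
c(i_s)=1\ \text{ and }\ \lambda_s(c)=d_s\quad\Longleftrightarrow\quad c=c_s.
\end{equation}

\medskip
\noindent{\it Step 2: The ideals.} Choose an integer $M\gs3$ with $M\gs d_s+3$ for all $s$. For a variable $p$, set
\[
p^{[s]}=\begin{cases}p^{M^s}&\text{if }p\in\{x_1,x_2,y_1,y_2\},\\ p^{M^{m+1-s}}&\text{if }p\in\{x_3,x_4,y_3,y_4\}.\end{cases}
\]
Let $g_{s,p}$ be the product of the $q^{[s]}$, as $q$ ranges over the three variables other than $p$ in the block, $X$ or $Y$, that contains $p$. Let
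\[
u_s=\prod_{p\in X}(p^{[s]})^{d_s+1},\qquad v_s=\prod_{p\in Y}(p^{[s]})^{d_s+1}.
\]
Call a monomial {\it mixed} if it involves variables from both blocks. Every $J_j$ is given the following {\it common generators}: the powers $p^{M^{m+1}}$ of the eight variables, and all mixed monomials which divide none of $u_1v_1,\ldots,u_mv_m$. In addition, for each $s$, we assign the following {\it generators of type $s$}:
\begin{align*}
\text{to $J_j$, for $j\ne i_s$:}&\qquad g_{s,p}^{\,d_{sj}}\quad(p\in X\cup Y);\\
\text{to $J_{i_s}$:}&\qquad \frac{p\,u_s}{g_{s,p}^{\,d_s}}\quad(p\in X),\qquad \frac{q\,v_s}{g_{s,q}^{\,d_s}}\quad(q\in Y),\qquad \frac{u_sv_s}{g_{s,x_1}^{\,d_s-1}}.
\end{align*}
The resulting ideals are $\m$-primary and contained in $\m^2$. Each generator of type $s$ is divisible by some $g_{s,p}$. A separating monomial is divisible by a generator which is not common, so Lemma \ref{blocks} applies to every product of at least three of the $J_j$.

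Let $s'\neq s$. Every $g_{s',p}$ involves a variable with index in $\{1,2\}$ and a variable with index in $\{3,4\}$. For one of these two variables, say $q$, the monomial $q^{[s']}$ is divisible by $(q^{[s]})^M$. Since $M\gs d_s+3$, its exponent exceeds that of $q$ in $u_sv_s$ by at least two. The same is true of the exponent in $q^{M^{m+1}}$, for every variable $q$. Together with the definition of the mixed common generators, this shows:
\begin{equation}\label{sep}
\text{\it a generator dividing $u_sv_s$, or $pu_s$ with $p\in X$, or $qv_s$ with $q\in Y$, has type $s$.}
\end{equation}
It also shows that the monomials $u_sv_s$ are distinct.

\medskip
\noindent{\it Step 3: Every witness is one of the pairs $(u_s,v_s)$.} Let $c=\widetilde a$ with $a\neq0$, and let $(u,v)$ be a witness for $L=J^c$ on $\{X,Y\}$, with exceptional factor $J_i$. Then $c(i)=1$. Write $L=J_iL'$, where $L'$ is the product of the other factors.

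Fix $q\in Y$. By Remark \ref{exceptional}, $qv=fg$ with $f\in J_i$, $g\in L'$ and $q\nmid g$. Since $uv=(u\cdot f/q)\,g\notin L$, the monomial $u\cdot f/q$ is not in $J_i$. It is mixed, because $u\in L'\subseteq\m$ and $f\in\m^2$. Therefore it divides some $u_sv_s$, so that $u\mid u_s$ and $f\mid qv_s$. The symmetric argument gives $v\mid v_{s'}$ for some $s'$, and thus $f\mid qv_{s'}$. Applying \eqref{sep} to a generator dividing $f$, we find $s=s'$.

Recall that $u\notin J_i$, while $pu\in J_i$ for all $p\in X$. Suppose that $i\ne i_s$, and let $P$ be the set of those $p\in X$ for which $(p^{[s]})^{d_{si}}$ divides $u$. By \eqref{sep}, each of the monomials $u$ and $pu$ lies in $J_i$ if and only if it is divisible by three of the four monomials $(x_l^{[s]})^{d_{si}}$. It follows that $|P|=2$. But then $pu\notin J_i$ for $p\in P$, a contradiction.

Hence $i=i_s$. No generator of $J_i$ of type $s$ divides $u_s$, so $u_s\notin J_i$ by \eqref{sep}. If $u$ were a proper divisor of $u_s$, then some $pu\in J_i$ would divide $u_s$. So $u=u_s$, and similarly $v=v_s$.

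\medskip
\noindent{\it Step 4: When $(u_s,v_s)$ is a witness.} Assume that $c(i_s)=1$, and write $L=J^c=J_{i_s}L'$. Let $0\ls t\ls d_s$. For $j\ne i_s$, the only generator of $J_j$ which can divide $g_{s,p}^{\,t}$ is $g_{s,p}^{\,d_{sj}}$, by \eqref{sep}. Consequently
\[
g_{s,p}^{\,t}\in L'\quad\Longleftrightarrow\quad\lambda_s(c)\ls t.
\]
For $p\in X$, the only generator of $J_{i_s}$ dividing $pu_s$ is $pu_s/g_{s,p}^{\,d_s}$. So $pu_s\in L$ if and only if $\lambda_s(c)\ls d_s$, and the same holds for $qv_s$ with $q\in Y$. The only generator of $J_{i_s}$ dividing $u_sv_s$ is $u_sv_s/g_{s,x_1}^{\,d_s-1}$. So $u_sv_s\in L$ if and only if $\lambda_s(c)\ls d_s-1$. Thus $(u_s,v_s)$ is a witness exactly when $\lambda_s(c)=d_s$.

\medskip
By Steps 3 and 4 and by \eqref{weights}, the witnesses for $I^a$ on $\{X,Y\}$ are the pairs $(u_s,v_s)$ with $c_s=\widetilde a$. There are $\varphi(a)$ of them, and their products are distinct. Proposition \ref{criterion} completes the proof.
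\end{proof}

\section{Products of monomial ideals in fewer variables}\label{fewer}

For a monomial ideal $I$ and a variable $p$, let $\nu_p(I)$ be the least $e$ such that $p^e\in I$, or $\infty$ if there is none.

\begin{theorem}\label{seven}
Let $I_1,\ldots,I_r$ be proper monomial ideals in at most seven variables. If $r\gs43$, then at least one of the $r$ ideals $I_i\prod_{j\ne i}I_j^2$ is Golod.
\end{theorem}

\begin{proof}
Say that $i$ {\it owns} a variable $q$ if $\nu_q(I_j)<\nu_q(I_i)$ for all $j\ne i$. Say that $i$ {\it owns} a set $A$ of three variables if there is a monomial $u\in k[A]$, with $u\notin I_i$, such that for all $p\in A$ and $j\neq i$ some divisor of $u$ not involving $p$ lies in $I_j$.

A variable clearly has at most one owner, and so does a triple. Indeed, suppose that $i\neq i'$ both own $A$, by means of $u$ and $u'$. After possibly exchanging them, there are two variables of $A$ whose exponents in $u$ are at most those in $u'$. A divisor of $u$ in these two variables lies in $I_{i'}$ and divides $u'$, contradicting $u'\notin I_{i'}$. Since $7+\binom73=42$, some index $i$ owns nothing. We show that $L=I_i\prod_{j\ne i}I_j^2$ is Golod.

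Here $D\subseteq I_j$ for all $j\ne i$, so $V=D\cap I_i$. Let $\mu\in L\cap k[A]$ be a monomial with a critical variable, and choose a factorization of $\mu$. By Lemma \ref{critical}(1), the factors coming from the $I_j$ with $j\neq i$ lie outside $I_i$ and involve no critical variable. They cannot all be powers of a single variable, since $i$ would own it. Thus at least two variables of $A$ are not critical for $\mu$.

It follows that there are no critical variables when $|A|\ls2$, and at most one for each $\mu$ when $|A|=3$. By Lemma \ref{tame}, a non-tame class whose support $A$ has at most three elements must be a multiple of some $[ue_A]$, with $|A|=3$, $(A)u\subseteq L$ and $u\notin V$. Then $u\notin I_i$, and Lemma \ref{critical}(1), applied to the monomials $pu$, shows that $i$ owns $A$. This is excluded.

So every non-tame class has at least four variables in its support, and no two of these supports are disjoint. By Proposition \ref{criterion} with $\mathcal P=\emptyset$, the ideal $L$ is Golod.
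\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{eight}, applied to the characteristic function of $T$, gives (1)$\Rightarrow$(3). Clearly (3) implies (2) and (4). By Proposition \ref{necessary}, (2) implies (1), and so does (4) in characteristic zero. For the last statement, apply Theorem \ref{seven} to the set of vectors in $\NN^{43}$ with one coordinate equal to $1$ and all the others equal to $2$.
\end{proof}

From now on $S=k[x,y,z,w]$. Zoromski \cite{Zor} characterizes all Golod monomial ideals of $S$ by inclusions of ideals. For products of three or more ideals, the following simple test is enough.

\begin{lemma}\label{fourtest}
A product $L=I_1\cdots I_N$ of $N\gs3$ proper monomial ideals of $S$ is Golod if and only if it has no witness on a partition of the variables into two pairs. The exceptional factor $I_i$ of such a witness satisfies $\nu_p(I_i)>\nu_p(I_j)$ for all $j\ne i$ and all variables $p$.
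\end{lemma}

\begin{proof}
The monomial $1$ is not separating. By Lemmas \ref{critical} and \ref{tame}, classes supported on one variable are therefore tame, and so are classes of degree one supported on two variables. Hence Proposition \ref{criterion} applies to the set of the three partitions into pairs.

Let $\{p,p'\}$ be one of the two pairs, and let $u\in k[p,p']$ be the corresponding member of the witness. Lemma \ref{critical}(1), applied to $p'u$, shows that each $I_j$ with $j\ne i$ contains a power of $p$ which is not in $I_i$.
\end{proof}

We say that a proper monomial ideal $Q\subseteq S$ has {\it size} $d\in\NN$ if $\nu_p(Q)=d$ for all four variables $p$. Such an ideal is $\m$-primary, and sizes add under multiplication.

\begin{proposition}\label{gaps}
Let $E\subseteq\NN$ be finite. For every sufficiently large $\ell$ there is a monomial ideal $J$ of size $\ell+2$ with the following property. Let $Q_1,\ldots,Q_s$, with $s\gs0$, be ideals of sizes $\delta_1,\ldots,\delta_s\ls\ell$, and let $t\gs1$. Then $J^tQ_1\cdots Q_s$ fails to be Golod if and only if $t=1$ and $\delta_1+\cdots+\delta_s\in E$.
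\end{proposition}

\begin{proof}
Let $E'=\{e+2\mid e\in E\}$. For large $\ell\gs2$, choose integers $q_d$, for $d\in E'$, such that the intervals $[q_d,q_d+d+1]$ are pairwise disjoint and contained in $[1,\ell-1]$. We call $[q_d+1,q_d+d]$ the {\it gap} of length $d$. Let $G$ be generated by
\[
x^ey^{\ell-e}\ \ (0\ls e\ls\ell,\ e\text{ in no gap}),\qquad z^\ell,\ w^\ell,\qquad \kappa_d=x^{q_d+1}y^{\ell-q_d-1}(zw)^{\ell-1}\ \ (d\in E').
\]
The ideal \eqref{LVex} of Limbu and Vraciu has this shape, with a single gap. Note that $G$ has size $\ell$ and contains $xy^{\ell-1}$. Set $J=\m^2G$.

We regard $L=J^tQ_1\cdots Q_s$ as a product of copies of $G$, copies of $\m$, and the $Q_j$, so that Lemma \ref{fourtest} applies. An exceptional factor has strictly larger size than all the other factors. So there is no witness if $t\gs2$, and for $t=1$ the exceptional factor can only be $G$. Assume that $t=1$, and write $L=GQ$, where $Q=\m^2Q_1\cdots Q_s$ has size $\delta=2+\sum_j\delta_j$. We must show that there is a witness if and only if $\delta\in E'$.

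Let $\mu\in k[p,p']$ be either member of a witness $(u,v)$. By Remark \ref{exceptional}, $\mu$ is a non-zero socle element of $k[p,p']/(G\cap k[p,p'])$, and
\begin{equation}\label{step}
(p')^{\delta}\mid\mu\qquad\text{and}\qquad p\mu/(p')^{\delta}\in G.
\end{equation}
If $x$ and $y$ belong to different pairs, then $G\cap k[p,p']=(p^\ell,(p')^\ell)$ for both pairs. Hence $uv=(xyzw)^{\ell-1}$, and $\delta\ls\ell-1$ by \eqref{step}. Then $uv$ is divisible by $xy^{\ell-1}\cdot z^\delta\in L$, a contradiction.

So we may assume that $u\in k[x,y]$ and $v=(zw)^{\ell-1}$. Being a socle element, $u=x^{e'-1}y^{\ell-e-1}$, where $e<e'$ are consecutive among the exponents lying in no gap. As $G\subseteq\m^\ell$, comparing degrees in \eqref{step} gives $\delta\ls e'-e-1$. Thus $e$ and $e'$ enclose a gap of some length $d\gs\delta$, and $u$ equals
\[
u_d=x^{q_d+d}y^{\ell-q_d-1}.
\]
Conversely, let $d\in E'$ with $d\gs\delta$, and put $e=q_d$ and $e'=q_d+d+1$. Then the four monomials
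\[
xu_d=x^{e'}y^{\ell-e'}\cdot y^d,\qquad yu_d=x^ey^{\ell-e}\cdot x^d,\qquad zv=z^\ell\cdot w^{\ell-1},\qquad wv=w^\ell\cdot z^{\ell-1}
\]
lie in $L$. The only generator of $G$ dividing $u_dv$ is $\kappa_d$, and $u_dv=\kappa_d\cdot x^{d-1}$. So $u_dv\notin L$ if and only if $\delta\gs d$. Therefore $(u_d,v)$ is a witness exactly when $\delta=d$.
\end{proof}

\begin{example}
Take $E=\{1,3\}$, $\ell=13$, $q_3=1$ and $q_5=6$. Then
\[
G=(y^{13},\,xy^{12},\,x^5y^8,\,x^6y^7,\,x^{12}y,\,x^{13},\,z^{13},\,w^{13},\,x^2y^{11}z^{12}w^{12},\,x^7y^6z^{12}w^{12}).
\]
The ideals $\m^3G$ and $\m^5G$ are not Golod, while $\m^2G$, $\m^4G$, and $\m^sG$ for all $s\gs6$, are Golod.
\end{example}

\begin{proof}[Proof of Theorem \ref{B}]
Let $T=\NG(I_1,\ldots,I_r)$, and order the ideals so that $\nu_x(I_1)\ls\cdots\ls\nu_x(I_r)$. By Proposition \ref{necessary}, $T$ is finite and each $a\in T$ has a coordinate equal to $1$. If $a_1+\cdots+a_r\ls2$, then all non-zero coordinates of $a$ equal $1$. Otherwise, Lemma \ref{fourtest} gives an index $i$ such that $a_i=1$, and $\nu_x(I_i)>\nu_x(I_j)$ for every other $j$ with $a_j\ne0$. So $a_i$ is the last non-zero coordinate.

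Conversely, let $T$ be finite, and assume that the last non-zero coordinate of each of its elements is $1$. Let $T_i$ consist of the elements for which this coordinate is the $i$-th. Choose $M\gs2$ larger than all the coordinates that occur in $T$. We construct ideals $I_1,\ldots,I_r$ of sizes $n_1,\ldots,n_r$, in this order. Let $I_i$ be the ideal given by Proposition \ref{gaps} for the set
\[
E_i=\{a_1n_1+\cdots+a_{i-1}n_{i-1}\mid a\in T_i\},
\]
where $n_i=\ell+2$ is chosen so that
\[
n_i\gs2+n_1+\cdots+n_{i-1}\qquad\text{and}\qquad n_i\equiv M^{r-i}\pmod{M^{r-i+1}}.
\]

We claim that, if $a\in T$ and $b\in\NN^r$ satisfy $\sum_ja_jn_j=\sum_jb_jn_j$, then $a=b$. If not, let $j$ be the largest index with $a_j\ne b_j$, and cancel the terms with larger index. Reducing modulo $M^{r-j+1}$ gives $b_j\equiv a_j\pmod M$, so $b_j\gs a_j+M$. This is impossible, because $Mn_j>\sum_{l<j}a_ln_l$.

Now let $b\neq0$, with last non-zero coordinate $b_i$. By Proposition \ref{gaps}, $I^b$ fails to be Golod if and only if $b_i=1$ and $\sum_{j<i}b_jn_j\in E_i$. By the claim, this happens if and only if $b\in T_i$.
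\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For (1), apply Theorem \ref{B} to the set of characteristic vectors of the members of $\mathcal F$. For (2), take $t=1$ and $Q_1=\cdots=Q_s=\m$ in Proposition \ref{gaps}.
\end{proof}

\section{Further questions}\label{quests}

Theorem \ref{seven} relies on the multigrading, so the optimality of eight is proved only for monomial ideals. For homogeneous ideals, Theorem \ref{A} and \cite[Theorem 6.3]{LV} place the answer to the next question between four and eight.

\begin{question}
In characteristic zero, what is the least number of variables in which every non-Golod locus is realized by homogeneous ideals?
\end{question}

In positive characteristic, we have shown that non-Golod loci are finite, and that every set satisfying condition (1) of Theorem \ref{A} occurs. For ideals that are not monomial, our arguments say nothing further about vectors with no coordinate equal to $1$.

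\begin{question}
Over a field of positive characteristic, exactly which finite subsets of $\NN^r\smallsetminus\{0\}$ are non-Golod loci of homogeneous ideals?
\end{question}

\end{document}
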